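\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont,mathtools}
\usepackage{microtype,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setone}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\mathsf{T}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title{Linear Isometries Between Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
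For arbitrary open sets $\Omega_1\subset\R^{N_1}$ and $\Omega_2\subset\R^{N_2}$ and for $1\le p<\infty$, $p\neq2$, we characterize all linear isometries from $W^{1,p}(\Omega_1)$ into $W^{1,p}(\Omega_2)$. They are weighted composition operators, and they are induced by an essentially bijective local rigid motion if and only if their range is dense in $L^p(\Omega_2)$. On a set of finite measure, every linear isometry of $W^{1,p}$ into itself is of this kind and is surjective. For $p=2$ and $N_1\ge2$, the criterion holds for isometries that preserve disjointness.
\end{abstract}

\maketitle

\section{Introduction}

A mapping $\xi$ between two sets and a scalar function $g$ give rise to the \emph{weighted composition operator} $u\mapsto g\cdot(u\circ\xi)$. Many classical function spaces have no linear isometries besides operators of this form, and their norm then carries information about the underlying set. For surjective isometries between spaces of continuous functions this is the Banach--Stone theorem~\cite{Ban32,Sto37}. For $L^p$-spaces with $p\neq2$, Lamperti~\cite{Lam58} described all linear isometries, surjective or not.

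For Sobolev spaces the answer depends on how the gradient is measured. With the $\ell^p$-norm of the partial derivatives, the space is a subspace of a scalar $L^p$-space, and extension theorems for isometries become available. This approach is due to Geoff Diestel and Alexander Koldobsky~\cite{DK06}. Diestel~\cite{Die09} used it for $p\neq 2$ to determine those surjective isometries of $W^{k,p}$ on a bounded Lipschitz domain that map the functions continuous up to the boundary onto themselves. Recently Samir Hamad~\cite{Ham26} determined all surjective isometries between the spaces $W^{k,1}(\R^N)$ with the corresponding norm.

The usual rotation invariant norm of $W^{1,p}$ was studied by Markus Biegert and Robin Nittka~\cite{BN}, building on~\cite{Bie10}. They consider bounded open sets $\Omega_1,\Omega_2\subset\R^N$ and an isometry $T$ satisfying
\begin{equation}\label{eq:BN}
	W^{1,p}_0(\Omega_2)\subset TW^{1,p}_0(\Omega_1).
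\end{equation}
They prove that $Tu=\pm u\circ\xi$ locally, with a rigid motion $\xi$, if $p>2$ and $T$ is order bounded into $L^p(\Omega_2)$, and also if $p=2$, $N\ge2$, and $T$ is a lattice homomorphism \cite[Theorems~6.1 and~6.2]{BN}. The range $p<2$ is left open there, as is the question whether order boundedness is automatic.

In this article we settle both points and remove the remaining hypotheses. Let $1\le p<\infty$, $p\neq2$, and let $\Omega_1\subset\R^{N_1}$ and $\Omega_2\subset\R^{N_2}$ be any open sets. We show that a linear operator $T$ from $W^{1,p}(\Omega_1)$ to $W^{1,p}(\Omega_2)$ is isometric if and only if $Tu=g\cdot(u\circ\xi)$, where $g$ and $\xi$ satisfy three explicit conditions (Theorem~\ref{thm:main}). This is the analogue of Lamperti's theorem. The mapping $\xi$ may fold, dilate, or lower the dimension. We call $T$ \emph{rigid} if $g=\pm1$ is locally constant and $\xi$ is an essentially bijective local rigid motion, and we prove that
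\[
	T\text{ is rigid}\quad\Longleftrightarrow\quad TW^{1,p}(\Omega_1)\text{ is dense in }L^p(\Omega_2)
\]
(Theorem~\ref{thm:dense}). In particular, all surjective isometries are rigid, and so are all isometries satisfying~\eqref{eq:BN}. If $N_1=N_2$, an isometry exists only if $|\Omega_1|\le|\Omega_2|$, and it is rigid whenever the two volumes are equal and finite (Theorem~\ref{thm:volume}). As a consequence, and in contrast to $L^p(\Omega)$, the space $W^{1,p}(\Omega)$ over a set of finite measure is not linearly isometric to any proper subspace of itself (Theorem~\ref{thm:self}).

For $p=2$ we deal with Hilbert spaces, so some hypothesis is needed. We assume that $T$ preserves disjointness. The above equivalence then remains true for $N_1\ge2$, and surjective isometries are rigid in every dimension. Examples show that positivity cannot replace the hypothesis, that the volume criterion fails, and that for $N_1=1$ even an isometric lattice homomorphism with~\eqref{eq:BN} need not be rigid.

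Like~\cite{BN}, we start from the equality case of Clarkson's inequality. In place of the representation theory of lattice homomorphisms, we show in the spirit of Peetre's theorem~\cite{Pee59} that $T$ is a first order differential operator along a measurable mapping, and we remove the first order term by Rellich's theorem. Rapidly oscillating test functions then separate the two parts of the norm. This requires no differentiability of the norm, which is why $p<2$ can be included. For the related question of operators on $L^2$ that intertwine Laplacians we refer to~\cite{Are02,AK20}.

We proceed as follows. Section~\ref{sec:pre} fixes the notation and contains three elementary lemmas. In Section~\ref{sec:disj} we represent bounded disjointness preserving operators, and in Section~\ref{sec:iso} we characterize the isometries. Section~\ref{sec:dense} treats isometries with dense range, most of the work being for $p=2$. In Section~\ref{sec:cong} we compare the volumes and the shapes of the two sets. Section~\ref{sec:app} contains applications, among them the missing case $1<p<2$ of the theorem on intertwining operators in~\cite{BN}.

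\section{Preliminaries and Notation}\label{sec:pre}

Throughout, $\Omega_1\subset\R^{N_1}$ and $\Omega_2\subset\R^{N_2}$ are non-empty open sets and $1\le p<\infty$. Scalars are real, and $W^{1,p}(\Omega)$ carries the norm
\[
	\|u\|^p\coloneqq\int_\Omega|u|^p+\int_\Omega|\nabla u|^p,
\]
where $|\nabla u|$ is the euclidean length. The closure of $\D(\Omega)\coloneqq\mathrm{C}^\infty_c(\Omega)$ is denoted by $W^{1,p}_0(\Omega)$. An \emph{isometry} is a linear, norm preserving mapping, which need not be surjective. An operator $T$ \emph{preserves disjointness} if $uw=0$ implies $Tu\cdot Tw=0$; lattice homomorphisms have this property. A \emph{rigid motion} is an affine isometry of $\R^N$. A \emph{local rigid motion} on an open set coincides with a rigid motion on each connected component.

All sets and functions are taken to be Borel, and $|F|$ is the Lebesgue measure of $F$. For $S\subset\Omega_2$, $\xi\colon S\to\Omega_1$, and $h\ge0$, we write $\xi_*(h)$ for the measure $F\mapsto\int_{\xi^{-1}(F)}h$ on $\Omega_1$, and $dx$ for Lebesgue measure on $\Omega_1$. We often abbreviate $u\circ\xi$ by $u(\xi)$.

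We call a mapping $f$ on a set $S\subset\R^n$ \emph{approximately differentiable} if, up to a null set, $S$ is a countable union of sets on each of which $f$ coincides with a $\mathrm{C}^1$-mapping. This is equivalent to the usual approximate differentiability almost everywhere \cite[3.1.8, 3.1.16]{Fed69}. The derivatives of the $\mathrm{C}^1$-mappings define the derivative $f'$, or $\nabla f$, almost everywhere on $S$. We use the following standard facts.
\begin{enumerate}[(D1)]
\item Mappings that agree almost everywhere on a set have the same derivative almost everywhere on that set. The usual rules hold for sums, products, and smooth functions of such mappings. Sobolev functions are approximately differentiable, and the derivative is the weak one \cite[\S6.1, \S6.6]{EG92}.
\item If $u$ and $\xi$ are approximately differentiable and preimages of null sets under $\xi$ are null sets, then $u\circ\xi$ is approximately differentiable and the chain rule holds.
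\item Let $\xi\colon S\to\R^m$ be approximately differentiable and $n\le m$. After a null set has been removed from $S$, the image of $\{\rank\xi'<m\}$ is a null set, and for $n=m$ and $h\ge0$ we have the area formula \cite[3.2.3, 3.2.5]{Fed69}
\[
	\int_S h\,|\det\xi'|=\int_{\R^m}\sum_{y\in\xi^{-1}(x)}h(y)\,dx.
\]
\end{enumerate}

For $p\neq2$ and vectors $a,b$ of a euclidean space, put
\[
	\delta(a,b)\coloneqq\sgn(p-2)\bigl(|a+b|^p+|a-b|^p-2|a|^p-2|b|^p\bigr).
\]
The last assertion of the following lemma is \cite[Theorem~3.2]{BN}.

\begin{lemma}\label{lem:clarkson}
Let $p\neq2$. Then $\delta(a,b)\ge0$, with equality if and only if $a=0$ or $b=0$. Every isometry between subspaces of $W^{1,p}$-spaces preserves the quantity
\[
	\mathfrak{d}(u,w)\coloneqq\int\delta(u,w)+\int\delta(\nabla u,\nabla w),
\]
and it preserves disjointness.
\end{lemma}
\begin{proof}
For $p>2$, convexity and the parallelogram law give
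\[
	|a+b|^p+|a-b|^p\ge2\bigl(|a|^2+|b|^2\bigr)^{p/2}\ge2|a|^p+2|b|^p,
\]
and the second inequality is strict unless $a=0$ or $b=0$. For $p<2$ both inequalities are reversed. Finally, $\mathfrak{d}(u,w)$ is a function of $\|u\pm w\|$, $\|u\|$, and $\|w\|$, and by~(D1) it vanishes if and only if $uw=0$.
\end{proof}

The next lemma is a simple instance of the well-known rigidity of volume preserving contractions, compare~\cite{BI10}.

\begin{lemma}\label{lem:lipvol}
Let $\Omega\subset\R^N$ be open, and let $\xi\colon\Omega\to\R^N$ be $1$-Lipschitz on every ball in $\Omega$. If $|\xi^{-1}(F)|\le|F|$ for all $F\subset\R^N$, then $\xi$ is a local rigid motion.
\end{lemma}
\begin{proof}
Let $B(y_0,3r)\subset\Omega$ and $y,z\in B(y_0,r)$. Suppose that $|\xi(y)-\xi(z)|<t<|y-z|$ for some $t$. Then the preimage of $B(\xi(y),t)$ contains $B(y,t)$ and a neighborhood of $z$, so its measure is too large. Hence $\xi$ preserves distances on $B(y_0,r)$ and is a rigid motion there. Since rigid motions that agree on an open set are equal, the claim follows.
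\end{proof}

\begin{lemma}\label{lem:mean}
For an invertible $N\times N$-matrix $A$, let $m(A)$ be the mean of $|A^\tr v|^p$ over the unit sphere. Then $m(A)\ge|\det A|^{p/N}$, with equality only if $A$ is a multiple of an orthogonal matrix.
\end{lemma}
\begin{proof}
Computing the volume of $\{v:|A^\tr v|\le1\}$ in polar coordinates, we find that the mean of $|A^\tr v|^{-N}$ is $|\det A|^{-1}$. Now apply Jensen's inequality to the strictly convex function $t\mapsto t^{-p/N}$.
\end{proof}

\section{Disjointness Preserving Operators}\label{sec:disj}

In this section and the next, $V$ is a closed subspace of $W^{1,p}(\Omega_1)$ that contains $\D(\Omega_1)$. Note that $\chi u\in W^{1,p}_0(\Omega_1)\subset V$ for $\chi\in\D(\Omega_1)$ and $u\in V$. Let $T$ be a bounded, linear, disjointness preserving operator from $V$ to $W^{1,p}(\Omega_2)$.

\begin{lemma}\label{lem:support}
There are a set $S\subset\Omega_2$ and a mapping $\xi\colon S\to\Omega_1$ with the following properties.
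\begin{enumerate}[(a)]
\item For $u\in\D(\Omega_1)$ we have $Tu=0$ almost everywhere outside $S$, and countably many sets $\{Tu\neq0\}$ with $u\in\D(\Omega_1)$ cover $S$.
\item If $u\in V$ vanishes on an open set $U\subset\Omega_1$, then $Tu=0$ almost everywhere on $\xi^{-1}(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(B_n)$ enumerate the open balls with rational center and radius whose closure lies in $\Omega_1$. Choose a sequence $(u_{n,k})_k$ that is norm dense in $\D(B_n)$, and let $S_n\coloneqq\bigcup_k\{Tu_{n,k}\neq0\}$. By continuity, $Tu=0$ almost everywhere outside $S_n$ for all $u\in\D(B_n)$. Since $T$ preserves disjointness, $Tu=0$ almost everywhere on $S_n$ if $u\in V$ vanishes on $B_n$. Hence, up to null sets,
\begin{enumerate}[(i)]
\item $S_n\cap S_m=\emptyset$ if $B_n\cap B_m=\emptyset$;
\item $S_n\subset S_{m_1}\cup\dots\cup S_{m_k}$ if $\overline{B}_n\subset B_{m_1}\cup\dots\cup B_{m_k}$,
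\end{enumerate}
where (ii) uses a partition of unity. These are countably many conditions, so they hold exactly once a single null set has been removed from all $S_n$. Then $S\coloneqq\bigcup_nS_n$ satisfies~(a).

Fix $y\in S$ and consider the balls $B_m$ with $y\in S_m$. Any two of them meet by~(i), and by~(ii) there are arbitrarily small ones. Thus their closures have exactly one common point, which we call $\xi(y)$. For open $U\subset\Omega_1$ we obtain $\xi^{-1}(U)=\bigcup\{S_m:\overline{B}_m\subset U\}$. This shows that $\xi$ is Borel and that (b) holds.
\end{proof}

\begin{proposition}\label{prop:rep}
There is a function $g\colon S\to\R\setminus\{0\}$ such that $g$ and $\xi$ are approximately differentiable and, with $A\coloneqq\xi'$,
\begin{equation}\label{eq:rep}
	Tu=g\,u(\xi),\qquad\nabla(Tu)=u(\xi)\,\nabla g+g\,A^\tr\nabla u(\xi)
\end{equation}
almost everywhere on $S$ for every $u\in\D(\Omega_1)$. For compact $K\subset\Omega_1$, the functions $g$, $\nabla g$, and $gA$ are $p$-integrable over $\xi^{-1}(K)$.
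\end{proposition}
\begin{proof}
For $u\in\mathrm{C}^\infty(\Omega_1)$ define $\hat Tu$ on $S$ by requiring that $\hat Tu=T(\chi u)$ on $\xi^{-1}(U)$ whenever $\chi\in\D(\Omega_1)$ equals $1$ on the open set $U$. By Lemma~\ref{lem:support}\,(b) this is a well-defined linear operator, and it agrees with $T$ on test functions. Put $g\coloneqq\hat T\setone$ and $b_j\coloneqq\hat Tx_j-g\xi_j$. For affine $P$ we then have $\hat TP=g\,P(\xi)+b\cdot\nabla P$.

Let $u\in\D(\Omega_1)$, and let $K\subset\Omega_1$ be compact. For large $n$, consider the half-open dyadic cubes $Q$ of side $h=2^{-n}$ that meet $K$. There are at most $Ch^{-N_1}$ of them. Let $P_Q$ be the first order Taylor polynomial of $u$ at the center of $Q$. Choose $\chi_Q\in\D(\Omega_1)$, supported in the tripled cube, with $0\le\chi_Q\le1$, $\chi_Q=1$ near $\overline Q$, and $|\nabla\chi_Q|\le C/h$. Then $\|\chi_Q(u-P_Q)\|^p\le Ch^{p+N_1}$, so
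\[
	\sum_Q\int_{\xi^{-1}(Q)}|Tu-\hat TP_Q|^p\le\sum_Q\bigl\|T\bigl(\chi_Q(u-P_Q)\bigr)\bigr\|^p\le C2^{-np}.
\]
This is summable in $n$. Hence $\hat TP_Q(y)\to Tu(y)$ for almost every $y\in\xi^{-1}(K)$ as $Q$ shrinks to $\xi(y)$. Since $K$ was arbitrary,
\begin{equation}\label{eq:firstorder}
	Tu=g\,u(\xi)+b\cdot\nabla u(\xi)\quad\text{almost everywhere on }S.
\end{equation}

To see that $b=0$, fix $\chi\in\D(\Omega_1)$, an index $j$, and $\theta\in\{0,\pi/2\}$. By the Riemann--Lebesgue lemma, $u_n\coloneqq n^{-1}\chi\sin(nx_j+\theta)$ tends to $0$ weakly in $V$, also if $p=1$. By Rellich's theorem, $Tu_n\to0$ in $L^p_{\mathrm{loc}}(\Omega_2)$. Along a subsequence the convergence holds almost everywhere for both values of $\theta$. So~\eqref{eq:firstorder} gives $b_j\,\chi(\xi)\cos(n\xi_j+\theta)\to0$ almost everywhere for both values. Adding the squares yields $b_j\,\chi(\xi)=0$, and thus $b=0$.

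By Lemma~\ref{lem:support}\,(a), $g\neq0$ almost everywhere, and we remove the zeros of $g$ from $S$. If $\chi\in\D(\Omega_1)$ equals $1$ on $U$, then $g=T\chi$ and $g\xi_j=T(\chi x_j)$ on $\xi^{-1}(U)$. So $g$ and $\xi$ are approximately differentiable, and $g\nabla\xi_j=\nabla T(\chi x_j)-\xi_j\nabla T\chi$ on $\xi^{-1}(U)$. The remaining claims follow from~(D1).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $Y\subset S$ be such that $Y\cap\xi^{-1}(Z)$ is a null set for every null set $Z$. Then \eqref{eq:rep} holds almost everywhere on $Y$ for every $u\in V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:support}\,(b) and (D1) it suffices to consider $\chi u$ with $\chi\in\D(\Omega_1)$. Approximate $\chi u$ in norm by test functions $u_n$ such that $u_n$, $\nabla u_n$, $Tu_n$, and $\nabla(Tu_n)$ converge almost everywhere, and pass to the limit in~\eqref{eq:rep}.
\end{proof}

We put $\mathcal{O}\coloneqq(\R\setminus\{0\})\times\Omega_1$. The following device is also used in~\cite[\S5]{Ham26}.

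\begin{lemma}\label{lem:cutoff}
For $f\in\D(\mathcal{O})$, the function $f(g,\xi)$, extended by zero outside $S$, belongs to $W^{1,p}(\Omega_2)$.
\end{lemma}
\begin{proof}
Choose $\chi\in\D(\Omega_1)$ equal to $1$ on the projection of $\supp f$ to $\Omega_1$. Extend $f$ by zero, and put $F(a,b)\coloneqq f(a,b/a)$ for $a\neq0$ and $F(0,b)\coloneqq0$. Then $F\in\D(\R^{1+N_1})$, and $f(g,\xi)=F\bigl(T\chi,T(\chi x_1),\dots,T(\chi x_{N_1})\bigr)$ almost everywhere on $\Omega_2$.
\end{proof}

\section{Isometries between Sobolev Spaces}\label{sec:iso}

For approximately differentiable mappings $g\colon S\to\R\setminus\{0\}$ and $\xi\colon S\to\Omega_1$ on a set $S\subset\Omega_2$, we write $A\coloneqq\xi'$ and $E\coloneqq\{y\in S:A(y)\neq0\}$. We consider the following conditions:
\begin{enumerate}[(C1)]
\item $\xi_*\bigl(|g|^p|A^\tr v|^p\bigr)=|v|^p\,dx$ for every $v\in\R^{N_1}$;
\item $\nabla g=0$ almost everywhere on $E$;
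\item $\xi_*\bigl(|g|^p+|\nabla g|^p\bigr)=dx$.
\end{enumerate}
Under (C1), a set $Z\subset\Omega_1$ is a null set if and only if $E\cap\xi^{-1}(Z)$ is one. Moreover,
\begin{equation}\label{eq:fields}
	\int_S|g|^p\,|A^\tr F(\xi)|^p=\int_{\Omega_1}|F|^p\quad\text{for all }F\in L^p(\Omega_1;\R^{N_1}).
\end{equation}
Indeed, this is clear for simple $F$, and the left hand side is continuous in $F$ because $\xi_*(|g|^p|A|^p)\le C\,dx$.

Now let $T$ be an isometry from $V$ to $W^{1,p}(\Omega_2)$ that preserves disjointness. By Lemma~\ref{lem:clarkson} this is no restriction if $p\neq2$. Let $S$, $g$, and $\xi$ be as in Section~\ref{sec:disj}.

\begin{lemma}\label{lem:osc}
Condition \textup{(C1)} holds. If $p\neq2$, then also \textup{(C2)} holds.
\end{lemma}
\begin{proof}
Fix $\chi\in\D(\Omega_1)$ and $v\in\R^{N_1}$, and let $u_{n,\theta}\coloneqq n^{-1}\chi\sin(n\,v\cdot x+\theta)$. By Proposition~\ref{prop:rep}, the four functions $u_{n,\theta}$, $Tu_{n,\theta}$,
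\[
	\nabla u_{n,\theta}-\chi\cos(n\,v\cdot x+\theta)\,v,\qquad
	\nabla(Tu_{n,\theta})-\setone_S\,\chi(\xi)\cos(n\,v\cdot\xi+\theta)\,gA^\tr v
\]
tend to zero in $L^p$ as $n\to\infty$, uniformly in $\theta$. Integrate the identity $\|Tu_{n,\theta}\|^p=\|u_{n,\theta}\|^p$ over $\theta\in[0,2\pi]$, which removes the phases, and let $n\to\infty$. We obtain
\[
	\int_S|\chi(\xi)|^p\,|g|^p\,|A^\tr v|^p=|v|^p\int_{\Omega_1}|\chi|^p.
\]
As $\chi$ is arbitrary, this is (C1).

Let $p\neq2$, and choose $w\in\D(\Omega_1)$ with $w=1$ near $\supp\chi$. At every point, $\nabla w$ or $\nabla u_{n,\theta}$ vanishes. Hence $\mathfrak{d}(w,u_{n,\theta})=\int\delta(w,u_{n,\theta})\to0$ uniformly in $\theta$. On the other hand, by Lemma~\ref{lem:clarkson},
\[
	\mathfrak{d}(w,u_{n,\theta})=\mathfrak{d}(Tw,Tu_{n,\theta})\ge\int_S\delta\bigl(\nabla(Tw),\nabla(Tu_{n,\theta})\bigr).
\]
The functional $(F,G)\mapsto\int\delta(F,G)$ is uniformly continuous on bounded subsets of $L^p\times L^p$, and $\nabla(Tw)=\nabla g$ where $\chi(\xi)\neq0$. So integrating over $\theta$ and letting $n\to\infty$ gives
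\[
	\int_S\int_0^{2\pi}\delta\bigl(\nabla g,\ \chi(\xi)\cos\theta\;gA^\tr v\bigr)\,d\theta\,dy=0.
\]
By the equality case in Lemma~\ref{lem:clarkson}, $|\nabla g|\,|\chi(\xi)|\,|A^\tr v|=0$ almost everywhere. This proves (C2).
\end{proof}

\begin{proposition}\label{prop:structure}
Assume \textup{(C2)}. Then \textup{(C3)} holds, and for every $u\in V$ we have \eqref{eq:rep} almost everywhere on $S$ and $Tu=0$ almost everywhere outside $S$. Moreover, $N_1\le N_2$, and if $N_1=N_2$, then $\det A\neq0$ almost everywhere on $S$.
\end{proposition}
\begin{proof}
By (C2), at almost every point one of the two summands of $\nabla(Tu)$ in~\eqref{eq:rep} vanishes. Together with~\eqref{eq:fields} this shows that
\begin{equation}\label{eq:split}
	\int_S\bigl(|Tu|^p+|\nabla(Tu)|^p\bigr)=\int_S\bigl(|g|^p+|\nabla g|^p\bigr)\,|u(\xi)|^p+\int_{\Omega_1}|\nabla u|^p
\end{equation}
whenever \eqref{eq:rep} holds. For $u\in\D(\Omega_1)$ the left hand side is $\|Tu\|^p=\|u\|^p$, which gives (C3). In particular, preimages of null sets are null sets. By Lemma~\ref{lem:extend}, \eqref{eq:rep} and~\eqref{eq:split} therefore hold for all $u\in V$. The right hand side of~\eqref{eq:split} equals $\|u\|^p=\|Tu\|^p$, so $Tu=0$ outside $S$.

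If $N_2\le N_1$, then $\{\rank A<N_1\}$ is a null set by (D3) and (C3). Since $|S|>0$, the last two claims follow.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, $p\neq2$, and let $V$ be a closed subspace of $W^{1,p}(\Omega_1)$ containing $\D(\Omega_1)$. A linear operator $T$ from $V$ to $W^{1,p}(\Omega_2)$ is an isometry if and only if there are a set $S\subset\Omega_2$ and approximately differentiable mappings $g\colon S\to\R\setminus\{0\}$ and $\xi\colon S\to\Omega_1$ that satisfy \textup{(C1)}, \textup{(C2)}, and \textup{(C3)}, such that for every $u\in V$, almost everywhere,
\[
	Tu=g\cdot(u\circ\xi)\ \text{ on }S\qquad\text{and}\qquad Tu=0\ \text{ on }\Omega_2\setminus S.
\]
In particular, every isometry is order bounded.
\end{theorem}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:clarkson} and~\ref{lem:osc} and Proposition~\ref{prop:structure}. Conversely, (C3), (D1), and (D2) imply~\eqref{eq:rep} for all $u\in V$. So \eqref{eq:split} holds, and $\|Tu\|=\|u\|$. Finally, $|u|\le w$ implies $|Tu|\le|Tw|$.
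\end{proof}

\begin{corollary}\label{cor:separate}
Let $T$ be an isometry as in Theorem~\ref{thm:main}. Then $N_1\le N_2$. If $N_1=N_2$ or $p>2$, then $\nabla g=0$ almost everywhere on $S$, so that $T$ preserves $\int|u|^p$ and $\int|\nabla u|^p$ separately.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:structure} and (C2), only the case $p>2$, $N_2\ge2$ remains. Fix $f\in\D(\mathcal{O})$ and a ball $B\subset\Omega_2$. Let $X\coloneqq f(g,\xi)\nabla g$, extended by zero. For $\zeta\in\D(\Omega_1)$ we can write $\zeta(\xi)X=\psi\nabla G$, where $\psi\coloneqq\zeta(\xi)f(g,\xi)$ and $G\coloneqq T\chi$ with a suitable cutoff $\chi$. Both $\psi$ and $G$ lie in $W^{1,2}(B)$, so the distributional curl of $\psi\nabla G$ is $\nabla\psi\wedge\nabla G$. This vanishes, since by (C2) the vector $\nabla\psi$ is parallel to $\nabla g$ wherever $\nabla g\neq0$. Hence $\zeta(\xi)X$ is the gradient of a Sobolev function on $B$.

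Apply the potential estimate \cite[Lemma~7.16]{GT01} to this function. For almost every line $L$ parallel to the $k$-th axis and almost all $a,b\in L\cap B$ we obtain
\[
	\Bigl|\int_a^b\zeta(\xi)X_k\,dy_k\Bigr|\le C\int_B|\zeta(\xi)|\,\bigl(|a-y|^{1-N_2}+|b-y|^{1-N_2}\bigr)|X|\,dy,
\]
and the weights multiplying $\zeta(\xi)$ and $|\zeta(\xi)|$ are integrable. We may assume this for a countable, uniformly dense set of functions $\zeta$, and hence for all of them. By (C3), the image of the signed measure $X_k\,dy_k$ on $[a,b]$ under $\xi$ is therefore absolutely continuous. It is also singular, by Sard's theorem on the line $L$, because $A=0$ where $X\neq0$. So it is zero, and $\int_a^bX_k\,dy_k=0$. Thus $X=0$ almost everywhere, and the claim follows.
\end{proof}

We do not decide whether $\nabla g\neq0$ can occur for $p<2$ and $N_1<N_2$. The following examples show that in general $\xi$ is far from being a rigid motion.

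\begin{example}\label{ex:into}
The following operators are isometries for every $p$.
\begin{enumerate}[(a)]
\item Let $\Omega_2\coloneqq\Omega_1\times(0,1)$ and $Tu(x,t)\coloneqq u(x)$.
\item Let $z\colon\R\to\R$ be continuous, with slope $1$ on $(3k,3k+2)$ and slope $-1$ on $(3k+2,3k+3)$ for all integers $k$. Almost every value is taken three times. So $Tu(y)\coloneqq3^{-1/p}u(z(y_1),y_2,\dots,y_N)$ is an isometry of $W^{1,p}(\R^N)$ into itself, and it is not surjective.
\item Let $\Omega_1\subset\R^N$ be bounded, and let $0<\lambda_1<1<\lambda_2$. Choose $w_1,w_2>0$ with $w_1+w_2=w_1\lambda_1^p+w_2\lambda_2^p=1$. Let $\Omega_2$ consist of disjoint copies of $\lambda_1^{-1}\Omega_1$ and $\lambda_2^{-1}\Omega_1$, and put $Tu(y)\coloneqq(w_i\lambda_i^N)^{1/p}u(\lambda_iy)$ on the $i$-th copy.
\end{enumerate}
\end{example}

\section{Isometries with Dense Range}\label{sec:dense}

\begin{definition}\label{def:rigid}
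An isometry $T$ from $W^{1,p}(\Omega_1)$ to $W^{1,p}(\Omega_2)$ is \emph{rigid} if $N_1=N_2$ and $Tu=g\cdot(u\circ\xi)$ almost everywhere for all $u$, where $g\colon\Omega_2\to\{-1,1\}$ is locally constant and $\xi$ is an injective local rigid motion on $\Omega_2$ with $|\xi(\Omega_2)\triangle\Omega_1|=0$.
\end{definition}

From now on $V=W^{1,p}(\Omega_1)$. As before, $T$ is a disjointness preserving isometry, and we keep the notation $S$, $g$, $\xi$, $A$, and $E$.

\begin{lemma}\label{lem:criterion}
Assume that $N_1=N_2=N$, that $|\Omega_2\setminus S|=0$, and that almost everywhere $|g|=1$ and $A$ is orthogonal. Then $T$ is rigid.
\end{lemma}
\begin{proof}
Condition (C2) holds, so Proposition~\ref{prop:structure} applies and $\xi_*(\setone)=dx$. Let $B\subset\Omega_2$ be a ball, and let $u$ be an $L$-Lipschitz function on $\R^N$ with compact support. By~\eqref{eq:rep}, $|\nabla(Tu)|\le L$, so $g\,u(\xi)$ is $L$-Lipschitz on $B$ outside a null set. Taking $u(x)=(1-|x|/n)^+$ and $n\to\infty$, we see that $g$ is constant on $B$. Taking $u(x)=(n-|x-z|)^+$, we see that outside one null set all functions $|\xi-z|$ with rational $z$ are $1$-Lipschitz on $B$. Hence $\xi$ has a representative that is $1$-Lipschitz on every ball, and $|\xi^{-1}(F)|=|F\cap\Omega_1|$ for all $F\subset\R^N$.

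By Lemma~\ref{lem:lipvol}, $\xi$ is a local rigid motion. If it took a value twice, a small ball around that value would have a preimage of at least twice its measure. So $\xi$ is injective, and $|\xi(\Omega_2)\triangle\Omega_1|=0$ follows.
\end{proof}

Up to and including Proposition~\ref{prop:p2}, we assume that \emph{the range of $T$ is dense in $L^p(\Omega_2)$}.

\begin{lemma}\label{lem:conformal}
We have $N_1=N_2\eqqcolon N$. After a null set has been removed, $\xi$ maps $E$ injectively onto a set of full measure in $\Omega_1$, and on $E$ the matrix $A$ is $\lambda$ times an orthogonal matrix, where $\lambda>0$ and
\begin{equation}\label{eq:lambda}
	|g|^p\lambda^p=\lambda^N.
\end{equation}
\end{lemma}
\begin{proof}
By (C1) and Lemma~\ref{lem:extend}, $Tu=g\,u(\xi)$ on $E$ for all $u$. Every $f\in L^p(\Omega_2)$ is the limit almost everywhere of a sequence $Tu_n$. Hence $f=g\,F(\xi)$ almost everywhere on $E$, where $F\coloneqq\limsup u_n$. Apply this to $\e^{-|y|^2}$ and to $y_j\e^{-|y|^2}$, and take quotients. We obtain a mapping $\eta$ on $\Omega_1$ such that $\eta(\xi(y))=y$ on $E$, after removal of a null set. So $\xi$ is injective on $E$, and $\xi(E)$ has full measure by (C1).

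For $Y\subset E$, condition (C1) now reads $\int_Y|g|^p|A^\tr v|^p=|v|^p\,|\xi(Y)|$. Thus almost everywhere on $E$ we have $|A^\tr v|=\lambda|v|$ for all $v$, with some $\lambda>0$. In particular $\rank A=N_1\le N_2$. By the implicit function theorem and Fubini's theorem, a $\mathrm{C}^1$-submersion into a space of lower dimension is not injective on any set of positive measure. Hence $N_1=N_2$. Finally, the area formula gives $|\xi(Y)|=\int_Y\lambda^N$, and \eqref{eq:lambda} follows.
\end{proof}

\begin{proposition}\label{prop:rigid}
If \textup{(C2)} holds, then $T$ is rigid.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:structure} and the density of the range, $\Omega_2$, $S$, and $E$ agree up to null sets. So (C3) says that $\int_Y|g|^p=|\xi(Y)|=\int_Y\lambda^N$ for $Y\subset E$. Together with~\eqref{eq:lambda} this gives $\lambda=1$ and $|g|=1$. Now apply Lemma~\ref{lem:criterion}.
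\end{proof}

This settles the case $p\neq2$. For $p=2$ we still have to prove (C2), and the main case is $N\ge3$. If $\xi$ is a smooth conformal mapping, then $\lambda^{(N-2)/2}$ is harmonic. This is a classical step in the proof of Liouville's theorem, see~\cite{IM01}. We need a weak version, since we know neither that $\xi$ is continuous nor that it preserves orientation.

\smallskip

For the next two lemmas, let $p=2$ and $N\ge3$. By~\eqref{eq:lambda}, $\lambda=|g|^{2/(N-2)}$ on $E$, and we use this formula to define $\lambda$ on all of $S$. Let $\eta$ be the inverse of $\xi|_E$, so that
\begin{equation}\label{eq:subst}
	\int_{\Omega_1}f\circ\eta=\int_Ef\lambda^N.
\end{equation}
Let $\mathcal{A}$ be the space of bounded, compactly supported $\psi\in W^{1,2}(\Omega_2)$ for which there is a compact set $K\subset\mathcal{O}$ such that almost every $y$ with $\psi(y)\neq0$ lies in $S$ and satisfies $(g(y),\xi(y))\in K$. This space is stable under $\psi\mapsto\psi^\pm$ and under multiplication by test functions.

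Let $\psi\in\mathcal{A}$ and $f\in\mathrm{C}^\infty(\mathcal{O})$. By Lemma~\ref{lem:cutoff}, $f(g,\xi)$ agrees on $\{\psi\neq0\}$ with an element of $\mathcal{A}$, and hence $f(g,\xi)\psi\in\mathcal{A}$. The same lemma shows that countably many sets $\{\psi\neq0\}$ cover $S$. On each of them, $A$, $\lambda$, and $1/\lambda$ are bounded. Products with a factor $\psi$ or $\nabla\psi$ are understood to vanish on $\{\psi=0\}$.

\begin{lemma}\label{lem:regularity}
Let $\psi\in\mathcal{A}$. Then $\psi\circ\eta$ lies in $W^{1,2}(\Omega_1)$ and has compact support, and $\psi\nabla\xi_j\in W^{1,2}(\Omega_2;\R^N)$ for every $j$. Moreover, $A$ is approximately differentiable, and $\partial_k\partial_l\xi=\partial_l\partial_k\xi$ almost everywhere on $S$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:forms}
	d\bigl(\psi\,d\xi_{j_1}\wedge\dots\wedge d\xi_{j_k}\bigr)=d\psi\wedge d\xi_{j_1}\wedge\dots\wedge d\xi_{j_k}
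\end{equation}
in the sense of distributions. On $\{\psi\neq0\}$, each $\xi_j$ agrees with some $f_j\in W^{1,2}(\Omega_2)$, and $df_j$ is bounded there. If a form $\omega$ and its differential $d\omega$ are in $L^2$, then mollifying $f_j$ gives $d(\omega\wedge df_j)=d\omega\wedge df_j$. If $\omega$ and $d\omega$ vanish on $\{\psi=0\}$, then $\omega\wedge df_j$ and its differential are again in $L^2$ and vanish there. So \eqref{eq:forms} follows by induction.

Let $s\coloneqq\sgn\det A$. The cofactor matrix of $A$ is $s\lambda^{N-2}A$. Integrating~\eqref{eq:forms} for $k=N-1$, we obtain the Piola identity
\[
	\int_Es\lambda^{N-2}A\nabla\psi=0\quad\text{for all }\psi\in\mathcal{A}.
\]
Replace $\psi$ by $\zeta(\xi)\psi$ with $\zeta\in\D(\Omega_1)$, and use $AA^\tr=\lambda^2I$. This gives
\[
	\int_E\bigl(\zeta(\xi)\,s\lambda^{-2}A\nabla\psi+s\psi\,\nabla\zeta(\xi)\bigr)\lambda^N=0.
\]
By~\eqref{eq:subst}, the compactly supported function $(s\psi)\circ\eta$ thus has the weak gradient $(s\lambda^{-2}A\nabla\psi)\circ\eta\in L^2(\Omega_1;\R^N)$. If $\psi\ge0$, the modulus of this function is $\psi\circ\eta$. Hence $\psi\circ\eta\in W^{1,2}(\Omega_1)$, with gradient $(\lambda^{-2}A\nabla\psi)\circ\eta$. By linearity this holds for all $\psi\in\mathcal{A}$.

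The integral of this gradient over $\Omega_1$ vanishes, that is, $\int_Sg^2A\nabla\psi=0$. Replacing $\psi$ by $\phi g^{-2}\psi$ with $\phi\in\D(\Omega_2)$, we find
\[
	\diver(\psi\nabla\xi_j)=g^2\,\nabla\xi_j\cdot\nabla(g^{-2}\psi)\in L^2(\Omega_2).
\]
By~\eqref{eq:forms} for $k=1$, the curl of $\psi\nabla\xi_j$ is $\nabla\psi\wedge\nabla\xi_j$, which is in $L^2$ as well. Plancherel's theorem now shows that the compactly supported field $\psi\nabla\xi_j$ is in $W^{1,2}$. So $A$ is approximately differentiable. Comparing the formula for the curl with the product rule gives the symmetry of the second derivatives.
\end{proof}

\begin{lemma}\label{lem:harmonic}
We have $\int_E\nabla g\cdot\nabla\psi=0$ for all $\psi\in\mathcal{A}$.
\end{lemma}
\begin{proof}
Put $\ell\coloneqq\log\lambda$, so that $\nabla g=\frac{N-2}{2}\,g\nabla\ell$. Almost everywhere on $S\setminus E$, the first and second derivatives of $\xi$ vanish. On $E$ we differentiate the identity $\partial_k\xi\cdot\partial_l\xi=\lambda^2\delta_{kl}$. By the symmetry of the second derivatives, the usual computation of the Christoffel symbols gives
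\[
	\partial_k\partial_l\xi=\partial_k\ell\,\partial_l\xi+\partial_l\ell\,\partial_k\xi-\delta_{kl}\sum_m\partial_m\ell\,\partial_m\xi.
\]
With $\Delta\xi\coloneqq\sum_k\partial_k\partial_k\xi$, we therefore have almost everywhere on $E$
\begin{align*}
	\sum_l\partial_l\xi\cdot\partial_k\partial_l\xi&=N\lambda^2\partial_k\ell,&
	\sum_{k,l}|\partial_k\partial_l\xi|^2&=(3N-2)\lambda^2|\nabla\ell|^2,\\
	\partial_k\xi\cdot\Delta\xi&=(2-N)\lambda^2\partial_k\ell,&
	|\Delta\xi|^2&=(N-2)^2\lambda^2|\nabla\ell|^2.
\end{align*}
Compactly supported $W^{1,2}$-fields $X$ and $Y$ satisfy
\[
	\int\sum_{k,l}\partial_kX_l\,\partial_lY_k=\int\diver X\,\diver Y.
\]
Take $X=\psi\nabla\xi_j$ and $Y=\tilde\psi\nabla\xi_j$, where $\tilde\psi\in\mathcal{A}$ equals $1$ on $\{\psi\neq0\}$, and sum over $j$. The result is
\begin{multline*}
	\int_E\lambda^2\bigl(N\,\nabla\psi\cdot\nabla\ell+(3N-2)\,\psi|\nabla\ell|^2\bigr)\\
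	=\int_E\lambda^2\bigl((2-N)\,\nabla\psi\cdot\nabla\ell+(N-2)^2\,\psi|\nabla\ell|^2\bigr).
\end{multline*}
Since $(N-2)^2-(3N-2)=(N-1)(N-6)$, this means that
\[
	\int_E\lambda^2\Bigl(\nabla\psi\cdot\nabla\ell-\frac{N-6}{2}\,\psi|\nabla\ell|^2\Bigr)=0.
\]
Now replace $\psi$ by $g\lambda^{-2}\psi$. As $\nabla(g\lambda^{-2})=\frac{N-6}{2}\,g\lambda^{-2}\nabla\ell$, we obtain $\int_Eg\,\nabla\ell\cdot\nabla\psi=0$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:p2}
Let $p=2$ and $N\ge2$. Then $|g|=1$ almost everywhere on $E$. In particular, \textup{(C2)} holds.
\end{proposition}
\begin{proof}
For $N=2$ this is~\eqref{eq:lambda}. Let $N\ge3$, fix $\psi\in\mathcal{A}$, and put $w\coloneqq(\psi/g)\circ\eta$. By Lemma~\ref{lem:regularity}, $w\in W^{1,2}_0(\Omega_1)$, and by Lemma~\ref{lem:extend}, $Tw=\psi$ on $E$. Choose $\chi\in\D(\Omega_1)$ equal to $1$ near the compact set $\supp w$, and let $\zeta\in\D(\Omega_1)$. Approximating $w$ by test functions, we see that $T(\zeta w)$ equals $\zeta(\xi)Tw$ on $S$ and vanishes elsewhere.

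Since $T$ preserves the scalar product, \eqref{eq:subst} and~\eqref{eq:lambda} give
\[
	\int_E\zeta(\xi)\,\psi g\lambda^2=\int_{\Omega_1}\zeta w=(\chi\mid\zeta w)=\bigl(T\chi\mid T(\zeta w)\bigr).
\]
By Lemma~\ref{lem:harmonic}, applied to $\zeta(\xi)\psi$, the set $E$ contributes $\int_E\zeta(\xi)\psi g$ to the right hand side. On $S\setminus E$ the gradient of $\zeta(\xi)$ vanishes. Therefore
\[
	\int_E\zeta(\xi)\,\psi g\,(\lambda^2-1)=\int_{S\setminus E}\zeta(\xi)\bigl(T\chi\,Tw+\nabla(T\chi)\cdot\nabla(Tw)\bigr).
\]
As functionals of $\zeta$, both sides are finite signed measures on $\Omega_1$. The left one is absolutely continuous by (C1), and the right one is singular by (D3). So both are zero. Since $\xi$ is injective on $E$, it follows that $\psi g(\lambda^2-1)=0$ almost everywhere on $E$. As $\psi$ was arbitrary, $\lambda=1$ and $|g|=1$ almost everywhere on $E$.
\end{proof}

The case $p=2$, $N=1$ is a true exception. In \cite[Example~4.8]{BN} this was shown for a wider class of operators, by an example that is not isometric. Gluing two pieces of that kind produces an isometry.

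\begin{example}\label{ex:N1}
Fix $a>0$. By the intermediate value theorem there is $b>0$ with $3\cosh2b<5$ and
\[
	\frac{\sinh2a}{5+3\cosh2a}=\frac{\sinh2b}{5-3\cosh2b}.
\]
Let $L\coloneqq a+b$ and $\Omega_1\coloneqq(0,L)$. Put $f(x)\coloneqq\frac14(5+3\cosh2x)$ on $(0,a)$ and $f(x)\coloneqq\frac14(5-3\cosh2(L-x))$ on $(a,L)$. Then $q\coloneqq-f'/(2f)$ extends continuously to $[0,L]$, with $q(0)=q(L)=0$. On both pieces $2ff''-(f')^2=4f^2-4$, that is, $f^{-2}+q^2-q'=1$.

Let $\Omega_2$ be the union of two separated intervals that a solution $\xi$ of $\xi'=f(\xi)$ maps onto $(0,a)$ and $(a,L)$, and put $Tu\coloneqq f(\xi)^{-1/2}u(\xi)$. Then
\[
	\|Tu\|^2=\int_0^L\bigl(f^{-2}u^2+(u'+qu)^2\bigr)=\int_0^L\bigl((u')^2+(f^{-2}+q^2-q')u^2\bigr)=\|u\|^2.
\]
So $T$ is an isometric lattice homomorphism. It satisfies~\eqref{eq:BN}, but it is not rigid.
\end{example}

For surjective operators the exception disappears.

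\begin{proposition}\label{prop:N1}
Let $p=2$ and $N_1=1$, and let $T$ be surjective. Then \textup{(C2)} holds.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:conformal} applies, so $N_2=1$. Let $k_i$ be the reproducing kernel of $W^{1,2}(\Omega_i)$. It vanishes at pairs of points from different components. On a component $I=(a,b)$ it is a positive multiple of $\phi_-(x)\phi_+(x')$ for $x\le x'$. Here $\phi_-(x)=\cosh(x-a)$ and $\phi_+(x)=\cosh(b-x)$, to be replaced by $\e^x$ or $\e^{-x}$ if the respective endpoint is infinite. With the increasing function $t\coloneqq\log(\phi_-/\phi_+)$ we thus have
\[
	d_I(x,x')\coloneqq-\log\frac{k_i(x,x')^2}{k_i(x,x)\,k_i(x',x')}=|t(x)-t(x')|.
\]
The interval $t(I)$ has length $2\log\cosh|I|$ if $I$ is bounded, and it is a half-line if $I$ is one. For $I=\R$ we have $t(x)=2x$. So the metric space $(I,d_I)$ determines $I$ up to congruence. Moreover, the rigid motions of $I$ onto itself preserve $d_I$ and already account for all isometries of $(I,d_I)$ onto itself. Hence every isometry of $(I,d_I)$ onto some $(I',d_{I'})$ is a rigid motion.

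By separability we may remove a null set from $E$ such that $Tu(y)=g(y)u(\xi(y))$ for all $y\in E$ and all $u$, where we use continuous representatives. This says that $T^*k_2(\cdot,y)=g(y)\,k_1(\cdot,\xi(y))$. As $T^*$ is unitary,
\[
	k_2(y,y')=g(y)g(y')\,k_1(\xi(y),\xi(y'))\quad\text{for }y,y'\in E.
\]
The set $\xi(E)$ is dense in $\Omega_1$. The set $E$ is dense in $\Omega_2$, because $T$ is surjective and $Tu|_E=0$ forces $u=0$. So for each component $I$ of $\Omega_2$ there is a component $I'$ of $\Omega_1$ such that $\xi$ maps the dense subset $E\cap I$ of $(I,d_I)$ isometrically onto a dense subset of $(I',d_{I'})$. In the coordinates $t$, this mapping is the restriction of a rigid motion of $\R$, so it extends to an isometry of $(I,d_I)$ onto $(I',d_{I'})$. By the first paragraph, $\lambda=1$ on $E$. Now \eqref{eq:lambda} gives $|g|=1$ on $E$.
\end{proof}

We collect the results of this section.

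\begin{theorem}\label{thm:dense}
Let $1\le p<\infty$, and let $T$ be an isometry from $W^{1,p}(\Omega_1)$ to $W^{1,p}(\Omega_2)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $p\neq2$;
\item $p=2$, $N_1\ge2$, and $T$ preserves disjointness;
\item $p=2$, and $T$ is surjective and preserves disjointness.
\end{enumerate}
Then $T$ is rigid if and only if its range is dense in $L^p(\Omega_2)$. In particular, $T$ is rigid if its range contains $\D(\Omega_2)$.
\end{theorem}
\begin{proof}
If the range is dense, then (C2) holds by Lemma~\ref{lem:osc}, Proposition~\ref{prop:p2}, or Proposition~\ref{prop:N1}, and $T$ is rigid by Proposition~\ref{prop:rigid}. Conversely, the range of a rigid isometry contains all test functions on $\xi^{-1}(\Omega_1)$, which is an open set of full measure in $\Omega_2$.
\end{proof}

For $p=2$, positivity cannot take the place of preservation of disjointness. The same construction shows that (C2) may fail if the range is not dense.

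\begin{example}\label{ex:p2}
Let $\Omega\subset\R^N$ be bounded and open, $r>1$, and $\Omega_1\coloneqq r\Omega$. For $u\in W^{1,2}(\Omega_1)$ put $u_r(y)\coloneqq r^{(N-2)/2}u(ry)$, so that $\|u\|^2=\int_\Omega\bigl(|\nabla u_r|^2+r^2u_r^2\bigr)$.
\begin{enumerate}[(a)]
\item Let $-H$ be the Neumann Laplacian on $L^2(\Omega)$, and let
\[
	M\coloneqq(H+r^2)^{1/2}(H+1)^{-1/2}=\exp\Bigl(\frac12\int_1^{r^2}(H+t)^{-1}\,dt\Bigr).
\]
The resolvents are positivity preserving, hence so is $M$. Thus $Tu\coloneqq Mu_r$ is a positive surjective isometry from $W^{1,2}(r\Omega)$ onto $W^{1,2}(\Omega)$. It is not rigid, since the volumes differ.
\item Let $\Omega_2$ consist of two disjoint copies of $\Omega$, and let $k\coloneqq\sqrt{r^2-1}$. Put $Tu\coloneqq\cos(ky_1)u_r$ on the first copy and $Tu\coloneqq\sin(ky_1)u_r$ on the second. The mixed terms in $\|Tu\|^2$ cancel, so $T$ is a disjointness preserving isometry. It violates (C2), and $|\Omega_2|=2r^{-N}|\Omega_1|$ is as small a fraction of $|\Omega_1|$ as we like.
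\end{enumerate}
\end{example}

\section{Volume and Congruence of the Domains}\label{sec:cong}

For $p\neq2$, the condition on the range can be replaced by a condition on the sets alone. By Example~\ref{ex:p2}\,(b) this is not so for $p=2$, and by Example~\ref{ex:into}\,(b) the volumes have to be finite.

\begin{theorem}\label{thm:volume}
Let $p\neq2$ and $N_1=N_2=N$, and let $T$ be an isometry from $W^{1,p}(\Omega_1)$ to $W^{1,p}(\Omega_2)$. Then $|\Omega_1|\le|\Omega_2|$. If $|\Omega_1|<\infty$, then equality holds if and only if $T$ is rigid.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:structure} and (C2), we may assume that $J\coloneqq|\det A|>0$ and $\nabla g=0$ on $S$, and that the area formula holds. Put $w\coloneqq|g|^p/J$. Condition (C3), and condition (C1) averaged over the unit sphere, say that for almost every $x\in\Omega_1$
\[
	\sum_{y\in\xi^{-1}(x)}w(y)=1\qquad\text{and}\qquad\sum_{y\in\xi^{-1}(x)}w(y)\,m(A(y))=1.
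\]
So the fiber contains a point $y$ with $m(A(y))\le1$, and $J(y)\le1$ by Lemma~\ref{lem:mean}. Consequently,
\[
	|\Omega_2|\ge|S|=\int_{\Omega_1}\sum_{y\in\xi^{-1}(x)}\frac{1}{J(y)}\,dx\ge|\Omega_1|.
\]
If $|\Omega_2|=|\Omega_1|<\infty$, then $|\Omega_2\setminus S|=0$, and almost every fiber consists of a single point, at which $J=1$. At this point $w=1$ and $m(A)=1$. So $|g|=1$, and $A$ is orthogonal by Lemma~\ref{lem:mean}. By (C3) this holds almost everywhere on $S$, and Lemma~\ref{lem:criterion} shows that $T$ is rigid. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:components}
Let $T$ be rigid. For every component $\omega$ of $\Omega_2$ there is a unique component $\sigma(\omega)$ of $\Omega_1$ that contains $\xi(\omega)$ up to a null set. Every component $\omega'$ of $\Omega_1$ satisfies $|\omega'|=\sum_{\sigma(\omega)=\omega'}|\omega|$.
\end{lemma}
\begin{proof}
Applying $T$ to $\chi\setone_{\omega'}$ with $\chi\in\D(\R^{N_1})$, we see that $\setone_{\omega'}\circ\xi\in W^{1,p}_{\mathrm{loc}}(\Omega_2)$. This function takes only the values $0$ and $1$, so it is constant on $\omega$. Both claims now follow from Definition~\ref{def:rigid}.
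\end{proof}

The Sobolev norm cannot detect removable sets. We therefore call two open sets $D,D'\subset\R^N$ \emph{$p$-equivalent} if $|D\triangle D'|=0$ and $W^{1,p}(D)=W^{1,p}(D')$. The two norms then agree, since $D\cap D'$ is open and of full measure in both sets.

\begin{theorem}\label{thm:onto}
Let $p\neq2$. The surjective isometries from $W^{1,p}(\Omega_1)$ onto $W^{1,p}(\Omega_2)$ are exactly the operators given by
\[
	Tu=\varepsilon_\omega\,u\circ\xi_\omega\quad\text{on each component $\omega$ of $\Omega_2$},
\]
where $N_1=N_2$, $\varepsilon_\omega=\pm1$, and the $\xi_\omega$ are rigid motions such that $\xi_\omega(\omega)$ is $p$-equivalent to $\sigma(\omega)$ for some bijection $\sigma$ from the components of $\Omega_2$ onto those of $\Omega_1$. For $p=2$, the same operators are exactly the disjointness preserving surjective isometries.
\end{theorem}
\begin{proof}
Such operators clearly are disjointness preserving surjective isometries. Conversely, $T$ is rigid by Theorem~\ref{thm:dense}, and the mapping $\sigma$ of Lemma~\ref{lem:components} is surjective. For $\chi\in\D(\R^{N_1})$, the preimage under $T$ of $\setone_\omega T(\chi|_{\Omega_1})$ is $\chi\setone_{\xi(\omega)}$. So $\setone_{\xi(\omega)}\in W^{1,p}_{\mathrm{loc}}(\Omega_1)$, and this function is constant on $\sigma(\omega)$. Hence $|\xi(\omega)\triangle\sigma(\omega)|=0$, and $\sigma$ is injective because $\xi$ is. Finally, $T$ maps $W^{1,p}(\sigma(\omega))$ onto $W^{1,p}(\omega)$, which gives the $p$-equivalence.
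\end{proof}

\section{Applications}\label{sec:app}

An open set is \emph{topologically regular} if it is the interior of its closure.

\begin{theorem}\label{thm:congruent}
Let $p\neq2$, let $\Omega_1$ and $\Omega_2$ be topologically regular, and let $\Omega_2$ be connected. Let $T$ be an isometry from $W^{1,p}(\Omega_1)$ to $W^{1,p}(\Omega_2)$ such that either
\begin{enumerate}[(a)]
\item the range of $T$ is dense in $L^p(\Omega_2)$; or
\item $N_1=N_2$ and $|\Omega_2|\le|\Omega_1|<\infty$.
\end{enumerate}
Then $Tu=\pm u\circ\xi$ for a rigid motion $\xi$ with $\xi(\Omega_2)=\Omega_1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:dense} or~\ref{thm:volume}, $T$ is rigid, so $\xi$ is a single rigid motion. The open sets $\xi(\Omega_2)$ and $\Omega_1$ differ by a null set and thus have the same closure. Being topologically regular, they are equal.
\end{proof}

\begin{theorem}\label{thm:self}
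Let $p\neq2$, and let $\Omega\subset\R^N$ be an open set of finite measure. Then every isometry $T$ from $W^{1,p}(\Omega)$ into itself is rigid and surjective.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:volume}, $T$ is rigid. Give each component $\omega$ of $\Omega$ the mass $|\omega|$. By Lemma~\ref{lem:components}, $\sigma$ preserves this finite measure. By Poincar\'e's recurrence theorem every component is periodic. So $\sigma$ is a permutation with finite cycles, and $|\xi(\omega)\triangle\sigma(\omega)|=0$.

Let $\omega$ have period $n$, and let $u\in W^{1,p}(\omega)$. We extend $u$ and $\nabla u$ by zero. There is a rigid motion $\rho$ with $|\rho(\omega)\triangle\omega|=0$ such that $T^{2nk}u=u\circ\rho^{2k}$ for all $k\ge1$. If a ball $B$ contains more than half of the measure of $\omega$, then every $\rho^k(B)$ meets $B$. So the powers of $\rho$ are relatively compact, and there are $k_j\ge1$ such that $\rho^{2k_j}$ tends to the identity. The rigid motions act continuously on $L^p(\R^N)$ and on $L^p(\R^N;\R^N)$. Hence $T^{2nk_j}u\to u$ in $W^{1,p}(\Omega)$. The range of $T$ is closed, so it contains $u$. Since the spaces $W^{1,p}(\omega)$ span a dense subspace, $T$ is surjective.
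\end{proof}

Biegert and Nittka also consider weighted composition operators that are not isometric but intertwine the $p$-Laplacians. Their Theorem~4.16\,(a) shows that under their hypotheses (H1)--(H3) the mapping $\xi$ is a local rigid motion and $|g|=1$, provided that $g$ is locally constant. They verify this proviso for $p>2$, and for $p=2$ and $N\ge2$. The hypotheses of our last theorem follow from (H1)--(H3), by taking $u=v$ in (H2). So the proviso also holds for $1<p<2$.

\begin{theorem}\label{thm:intertwine}
Let $p\neq2$ and $N_1=N_2$. Let $T$ be an operator from $W^{1,p}(\Omega_1)$ to $W^{1,p}_{\mathrm{loc}}(\Omega_2)$ of the form $Tu=g\cdot(u\circ\xi)$, where $g$ and $\xi$ are of class $\mathrm{C}^1$, $\xi(y)\in\Omega_1$ for almost all $y$, and $\{g\neq0\}\cap\xi^{-1}(Z)$ is a null set for every null set $Z\subset\Omega_1$. Assume that $\D(\Omega_2)\subset TW^{1,p}_0(\Omega_1)$, and that $\|Tv\|=\|v\|$ for all $v\in W^{1,p}_0(\Omega_1)$ with $Tv\in\D(\Omega_2)$. Then $g$ is locally constant.
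\end{theorem}
\begin{proof}
Every $\phi\in\D(\Omega_2)$ has a unique preimage $R\phi\in W^{1,p}_0(\Omega_1)$, and $R$ extends to an isometry on $W^{1,p}_0(\Omega_2)$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:separate}, $R\phi$ equals $h\cdot(\phi\circ\eta)$ on some set $S'\subset\Omega_1$ and vanishes elsewhere, where $\eta$ takes values in $\Omega_2$ and $\nabla h=0$ almost everywhere. In the identity $\phi=TR\phi$, let $\phi$ run through a sequence that is eventually $1$ at every point of $\Omega_2$. We obtain $\xi(y)\in S'$ and $g(y)\,h(\xi(y))=1$ for almost every $y$. By (D2), $\nabla(1/g)=0$ almost everywhere, so $\nabla g=0$.
\end{proof}

\end{document}
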